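\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{define}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Out}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Markets for Daily Deals Beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A daily deals platform chooses among merchants who privately know both what a display is worth to them and how consumers are likely to respond. Cai, Mahdian, Mehta and Waggoner showed that truthful welfare maximization in this market is governed by one condition: consumer welfare must be a component-wise convex function of the merchants' predictions.

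We determine how much welfare must be lost when consumer welfare is an arbitrary bounded function. Let $B$ bound the amount by which a merchant's payment may depend on the consumers' response. For deterministic mechanisms, we find the optimal worst-case loss exactly, for every $B$. For randomized mechanisms, we find its exact limit as $B$ grows. The limit is zero if and only if consumer welfare is continuous, so convexity is no longer needed. For H\"older continuous consumer welfare with a finite convexity defect, the optimal loss is $(C+o(1))/\ln B$, and we identify the constant $C$. We also characterize the rate for rougher functions. The results hold for any number of bidders, outcomes and states.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A platform that sends coupons to its subscribers cares about the value it creates for merchants and about the quality of the deals it shows. The merchants know more about both than the platform does. Cai, Mahdian, Mehta and Waggoner~\cite{cmmw} modeled quality as a prediction of an observable event, such as a purchase, and consumer welfare as a function $g$ of these predictions. Their main theorem says that a deterministic truthful mechanism can maximize total welfare precisely when $g$ is component-wise convex, that is, convex in each merchant's prediction.\footnote{Their construction also uses finite subgradients on the boundary of the simplex. These exist when $g$ is Lipschitz.}

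This leaves the platform with two difficulties. First, many natural objectives are not convex. Diminishing returns to quality make $g$ concave, and a quality standard makes it a step function. The theorem rules out exact maximization for these objectives, but does not say how close one can come. Second, predictions are elicited by making merchants bet on them, and a platform may want to limit the size of these bets, which we call the \emph{stakes}.

How much welfare must a truthful mechanism lose, for a given $g$ and stakes at most $B$? We show that the answer for deterministic mechanisms is an exact formula in the distances from $g$ to convexity. Randomized mechanisms, truthful in expectation, do much better. For every continuous $g$ and every $\eps>0$, there is one with bounded stakes whose expected welfare is within $\eps$ of the optimum on every profile, however large the values are. For discontinuous $g$, the limiting loss is an exact formula in the jumps of $g$.

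We then find the price of giving up convexity. The \emph{convexity defect} of a function is the least oscillation of a component-wise convex function whose addition makes it component-wise convex. For H\"older continuous $g$, the optimal loss times $\ln B$ converges to the sum of the defects of the outcomes, with the smallest one omitted. For example, suppose that $m$ merchants compete for one slot and a deal with purchase probability $p$ gives consumers welfare $\sqrt p$. The optimal deterministic loss is $1/4$, even with unlimited stakes. The optimal randomized loss is $(m-1+o(1))/(4\ln B)$.

Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:mechanism} constructs the mechanisms, which maximize welfare plus a logarithmic regularizer that depends on the predictions. Section~\ref{sec:impossibility} proves matching lower bounds against all truthful mechanisms. Section~\ref{sec:general} gives the rate for arbitrary non-convex $g$ and some applications.

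\paragraph{Related work.}
The model, the combination of VCG payments with proper scoring rules~\cite{savage,gneiting}, and the convexity argument for deterministic thresholds come from~\cite{cmmw}. Frongillo and Kash~\cite{fk} place the convexity criterion within a general theory of truthfulness. Preferences and predictions are elicited together in other models in~\cite{monroe,bergemann}. We know of no earlier work that determines the optimal worst-case loss for non-convex consumer welfare.

The closest recent work is by Cowgill~\cite{cowgill}. He studies one agent, a binary action, and a binary state that is observed whichever action is taken. He shows that a cutoff rule can be implemented by leaving the agent a rent $R$ such that both $R$ and $R$ minus the cutoff are convex. He computes the least expected rent from the curvature of the cutoff and extends the condition to lotteries. Our convexity defect is a worst-case, many-bidder counterpart of this rent. His objective is expected profit under a prior, and his transfers are not bounded. In our setting, a prediction can be scored only if its outcome is chosen, so providing the rent costs welfare. Our theorems measure that cost.

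Our mechanisms use several known ideas. Chen, Kash, Ruberry and Shnayder~\cite{chen} randomize decisions and divide scores by the probability of the decision, for experts with no interest in the decision; the resulting large liabilities are discussed in~\cite{wang}. Applying VCG to lotteries is the maximal-in-distributional-range technique~\cite{dd}. Enforcing truthfulness through a low-probability event appears in~\cite{nst}. Our regularizer picks an inferior outcome with probability roughly inverse to its welfare gap, as is done for contextual bandits~\cite{abe,foster}.

\section{The Model}
\label{sec:model}

We use the model of~\cite{cmmw}, with lotteries allowed. There are $m$ bidders and a set $\Out$ of $k\ge2$ outcomes. Each outcome $o$ involves a nonempty set $I_o$ of bidders. A bidder $i\in I_o$ privately knows a value $v_i(o)\ge0$ and a prediction $p_i(o)\in\Delta(\Omega_{i,o})$.\footnote{Our mechanisms need nonnegative values only for individual rationality.} The prediction is the distribution of a state in the finite set $\Omega_{i,o}$, which is observed if $o$ is chosen. A bidder outside $I_o$ has value zero for $o$ and a single state.

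Write $p(o)\in P_o=\prod_{i\in I_o}\Delta(\Omega_{i,o})$ for the predictions at $o$, and $w_o(v)=\sum_iv_i(o)$ for the total value. Consumer welfare is given by bounded functions $g_o:P_o\to\R$. After adding a common constant, we assume $0\le g_o\le c$. The welfare of $o$ is
\[ W_o=w_o(v)+g_o(p(o)). \]
We treat the two settings of~\cite{cmmw} together. In the \emph{general framework}, every $I_o$ contains all bidders. In the \emph{single-slot auction}, the outcomes are the bidders, $I_o=\{o\}$, the state records a purchase, and all $g_o$ are the same function of the purchase probability.

A mechanism maps reports to a lottery $x\in\Delta(\Out)$. It pays each bidder $i$ a transfer, possibly negative, that depends on the reports, the outcome $o$ drawn, and the state observed in $\Omega_{i,o}$. Bidders are risk neutral with quasilinear utility. The mechanism is \emph{truthful} if, whatever the others report, a true report maximizes a bidder's expected utility and makes it nonnegative. It is \emph{deterministic} if $x$ is always a point mass.

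\begin{define}
A mechanism has \emph{stakes at most $B$} if, for fixed reports and outcome, each bidder's transfers in any two states differ by at most $B$. Its \emph{loss} is the supremum over all type profiles of $\max_oW_o-\sum_ox_oW_o$. Let $L_B(g)$ be the infimum of the loss over truthful mechanisms with stakes at most $B$, and let $D_B(g)$ be the infimum over the deterministic ones.
\end{define}

The distance $\|q-q'\|$ between predictions is total variation distance, summed over components. Thus $P_o$ has diameter at most $m$, and a function is $B$-Lipschitz if and only if it is $B$-Lipschitz in each component. We write $\osc f=\sup f-\inf f$, and
\[ \mu_g(\eta)=\max_o\ \sup_{\|q-q'\|\le\eta}|g_o(q)-g_o(q')|. \]
A function on $P_o$ is \emph{component-wise convex}, or \emph{cw-convex}, if it is convex in each bidder's prediction when the others are fixed.

\begin{define}
For bounded $f:P_o\to\R$, the \emph{distance to convexity}, the \emph{largest jump} and the \emph{convexity defect} are
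\begin{align*}
\gamma_B(f)&=\inf\{\osc(f-h): h\text{ is cw-convex and $B$-Lipschitz}\},\\
J(f)&=\sup_q\ \lim_{\eta\to0}\ \osc\big(f|_{\{q':\|q'-q\|\le\eta\}}\big),\\
\kappa(f)&=\inf\{\osc R: R\text{ and }f+R\text{ are cw-convex}\}\in[0,\infty].
\end{align*}
For $B=\infty$ there is no Lipschitz condition.
\end{define}

We have $\gamma_\infty(f)\le\kappa(f)$. Since limits of cw-convex functions are cw-convex, each of these vanishes exactly when $f$ is cw-convex. For vectors $d,r$ indexed by outcomes, put
\[ Q(d)=\max_{\pi\in\Delta(\Out)}\sum_od_o\pi_o(1-\pi_o),\qquad \Sigma(r)=\max_{b\in\Out}\sum_{o\ne b}r_o. \]
Write $J(g)$ and $\kappa(g)$ for the vectors $(J(g_o))_o$ and $(\kappa(g_o))_o$.

\begin{theorem}
\label{thm:main}
The following hold in both settings, for every bounded $g$.
\begin{enumerate}[label=(\alph*)]
\item For every finite $B$,
\[ D_B(g)=\max_{a\ne b}\frac{\gamma_B(g_a)+\gamma_B(g_b)}2. \]
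For $B=\infty$ the right side is a lower bound, and equality holds if $g$ is continuous.
\item $\displaystyle\lim_{B\to\infty}L_B(g)=Q(J(g))$. In particular, the limit is zero if and only if every $g_o$ is continuous.
\item $\displaystyle\liminf_{B\to\infty}L_B(g)\ln B\ge\Sigma(\kappa(g))$. If $\mu_g(\eta)=o(1/\ln(1/\eta))$ as $\eta\to0$, as holds for every H\"older continuous $g$, then
\[ \lim_{B\to\infty}L_B(g)\ln B=\Sigma(\kappa(g)). \]
\end{enumerate}
\end{theorem}

The convexity criterion of~\cite{cmmw} corresponds to zero loss in part (a). Theorem~\ref{thm:rate} gives the rate when a defect is infinite or the condition on $\mu_g$ fails.

\section{Truthful Mechanisms via Regularized Lotteries}
\label{sec:mechanism}

The idea is to add a cw-convex function $R_o$ that repairs the convexity of $g_o$. Doing so would normally bias the choice of outcome. We reduce the bias by giving $R_o$ a weight that depends only logarithmically on the probability of $o$.

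\begin{theorem}
\label{thm:mech}
For each $o$, let $h_o,R_o:P_o\to\R$ be such that $R_o$ and $h_o+R_o$ are cw-convex and $\Lambda$-Lipschitz, where $\Lambda>0$. Let $d_o=\osc(g_o-h_o)$ and $r_o=\osc R_o$. For every finite $B\ge2\Lambda$, there is a truthful mechanism with stakes at most $B$ and loss at most
\[ Q(d)+\frac{\Sigma(r)}{\ln(1+B/\Lambda)}. \]
\end{theorem}

The proof uses the payment rule of~\cite{cmmw}, applied to lotteries.

\begin{lemma}
\label{lem:vcg}
Let $B<\infty$. Let $G_o:[0,1]\times P_o\to\R$ be continuous, with $G_o(0,\cdot)=0$, and suppose that $G_o(u,\cdot)/u$ is cw-convex and $B$-Lipschitz for every $u>0$. Then any rule that selects a lottery maximizing
\[ \Phi(x;v,p)=\sum_o\big(x_ow_o(v)+G_o(x_o,p(o))\big) \]
is the allocation rule of a truthful mechanism with stakes at most $B$.
\end{lemma}

\begin{proof}
Let $A$ be convex and $B$-Lipschitz on $\Delta(\Omega)$. For each $\hat q$ there is a score vector $S\in\R^\Omega$ such that $S\cdot q\le A(q)$ for all $q$, with equality at $\hat q$, and whose entries differ by at most $B$. Indeed, at a relative interior point take a supporting hyperplane; moving a little mass from state $\omega'$ to state $\omega$ shows that $S(\omega)-S(\omega')\le B$. These vectors are uniformly bounded, so at a boundary point we can take a limit of them.

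Given reports $(\hat v,\hat p)$ and the selected lottery $x$, for $x_o>0$ let $S_{i,o}$ be the score vector of $G_o(x_o,\cdot,\hat p_{-i}(o))/x_o$ at $\hat p_i(o)$. For $i\notin I_o$ this is just the number $G_o(x_o,\hat p(o))/x_o$. If $o$ is drawn and her state is $\omega$, bidder $i$ receives
\[ S_{i,o}(\omega)+\sum_{j\ne i}\hat v_j(o)-C_i,\qquad\text{where } C_i=\inf_{p_i'}\max_{x'}\Phi\big(x';(0,\hat v_{-i}),(p_i',\hat p_{-i})\big). \]
The stakes are at most $B$, and $C_i$ does not depend on her report. If her type is $(v_i,p_i)$, her expected utility is at most
\[ \Phi\big(x;(v_i,\hat v_{-i}),(p_i,\hat p_{-i})\big)-C_i. \]
A true report attains this bound and also selects an $x$ that maximizes it. The maximum is nonnegative because $v_i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mech}]
Add constants to $h_o$ and $R_o$ so that $0\le h_o-g_o\le d_o$ and $0\le R_o\le r_o$. Let $N=B/\Lambda\ge2$, and define
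\[ \phi(u)=\frac{\ln(1+Nu)}{\ln(1+N)},\qquad G_o(u,q)=u\,h_o(q)+\phi(u)R_o(q)-\frac{d_ou^2}2. \]
On $[0,1]$ we have $u\le\phi(u)\le Nu$ and $0\le u\phi'(u)\le1/\ln(1+N)$. Hence
\[ \frac{G_o(u,\cdot)}u=(h_o+R_o)+\Big(\frac{\phi(u)}u-1\Big)R_o-\frac{d_ou}2 \]
is cw-convex and $N\Lambda$-Lipschitz, and Lemma~\ref{lem:vcg} applies.

Fix a profile. Let $x$ be the selected lottery and $b$ an outcome of maximum welfare. We have $\partial\Phi/\partial x_o=W_o+e_o$, where $e_o=(h_o-g_o)(p(o))+\phi'(x_o)R_o(p(o))-d_ox_o$. Thus
\[ -d_ox_o\le e_o\le d_o(1-x_o)+\phi'(x_o)r_o. \]
If $x_o>0$, moving mass from $o$ to $b$ cannot increase $\Phi$, so $W_b-W_o\le e_o-e_b$. Therefore
\[ \sum_{o\ne b}x_o(W_b-W_o)\le\sum_{o\ne b}x_oe_o-(1-x_b)e_b\le\sum_od_ox_o(1-x_o)+\frac{\sum_{o\ne b}r_o}{\ln(1+N)}.\qedhere \]
\end{proof}

To apply the theorem we need Lipschitz bounds. For $0<\eta<1$, let $f^\eta(q)=f((1-\eta)q+\eta\bar q)$, where each component of $\bar q$ is uniform. Let $n_0=\max_{i,o}|\Omega_{i,o}|$.

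\begin{lemma}
\label{lem:shrink}
If $f$ is bounded and cw-convex, then $f^\eta$ is cw-convex and $(n_0\osc f/\eta)$-Lipschitz. For any $h$, we have $\osc(g_o-h^\eta)\le\osc(g_o-h)+2\mu_g(m\eta)$.
\end{lemma}

\begin{proof}
The substitution is affine in each component, so it preserves cw-convexity. Every coordinate of a point of the shrunken simplex is at least $\eta/n_0$. A segment in it can therefore be extended by distance $\eta/n_0$ at both ends within the original simplex. By convexity, the slope of $f$ on the segment is at most $n_0\osc f/\eta$ in absolute value. The last claim follows from $|g_o-g_o^\eta|\le\mu_g(m\eta)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Fix $\eps\in(0,1)$. In each part we let $\eps\to0$ at the end.

(a) Choose cw-convex, $B$-Lipschitz $h_o$ with $|g_o-h_o|\le\gamma_B(g_o)/2+\eps$. Apply Lemma~\ref{lem:vcg} with $G_o(u,q)=uh_o(q)$, always selecting a point mass. If it selects $a$ when $b\ne a$ is optimal, it loses at most $(\gamma_B(g_a)+\gamma_B(g_b))/2+2\eps$. For continuous $g$, Lemma~\ref{lem:shrink} gives $\gamma_B(g_o)\to\gamma_\infty(g_o)$, which settles $B=\infty$.

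(b) Cover $P_o$ by finitely many relatively open sets $U_j$ on which $g_o$ oscillates by at most $J(g_o)+\eps$. Let $(\psi_j)$ be a subordinate partition of unity. The continuous function $\sum_j\psi_j\sup_{U_j}g_o$ lies between $g_o$ and $g_o+J(g_o)+\eps$. Approximate it within $\eps$ by a polynomial $h_o$, so that $d_o\le J(g_o)+3\eps$. For $C$ large, $R_o(q)=C\sum_i\|q_i\|_2^2$ makes $h_o+R_o$ cw-convex. Apply Theorem~\ref{thm:mech} and let $B\to\infty$.

(c) We may assume that all defects are finite, since otherwise $\Sigma(\kappa(g))=\infty$. Choose $R_o$ with $\osc R_o\le\kappa(g_o)+\eps$ such that $R_o$ and $g_o+R_o$ are cw-convex. Apply Theorem~\ref{thm:mech} to $g_o^\eta$ and $R_o^\eta$ with $\eta=B^{-\eps}$. Lemma~\ref{lem:shrink} gives $\Lambda=O(B^\eps)$ and $d_o\le2\mu_g(m\eta)=o(1/\ln B)$. Hence
\[ \limsup_{B\to\infty}L_B(g)\ln B\le\frac{\Sigma(\kappa(g))+k\eps}{1-\eps}.\qedhere \]
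\end{proof}

\section{Impossibility Results}
\label{sec:impossibility}

Truthfulness gives each bidder her own convex utility function. The quantities $\gamma_B$ and $\kappa$ ask for one function that is convex for every bidder. We obtain it by averaging the mechanism over the ways of dividing the total values among the bidders.

We use the classical fact that every commutative semigroup $Z$ has an \emph{invariant mean}~\cite{day}. This is a linear functional $\M$ on all bounded functions $f:Z\to\R$ such that $\inf f\le\M_zf(z)\le\sup f$ and $\M_zf(z+z')=\M_zf(z)$ for every $z'\in Z$. In particular, $\M$ preserves linear inequalities, and no measurability is needed.

For $A\subseteq\Out$, let $\mathcal V_A$ be the set of valuation profiles that vanish outside $A$. Let $Z_A$ be the additive semigroup of those $z\in\mathcal V_A$ for which $w_o(z)$ is the same for all $o\in A$. For bounded $f$ on $\mathcal V_A$ and an invariant mean on $Z_A$,
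\begin{equation}
\label{eq:inv}
\M_zf(v+z)\text{ depends on $v\in\mathcal V_A$ only through }\big(w_a(v)-w_b(v)\big)_{a,b\in A}.
\end{equation}
Indeed, suppose that $v$ and $v'$ have the same differences. Choose $z^0\in Z_A$ with $z^0_i(o)$ large for all $o\in A$ and $i\in I_o$. Then $z^1=v+z^0-v'$ lies in $Z_A$ and $v+z^0=v'+z^1$, so invariance gives~\eqref{eq:inv}.

\subsection{Deterministic Mechanisms}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
Take a deterministic truthful mechanism with stakes at most $B\le\infty$ and loss $\ell<\infty$. Fix $a\ne b$ and the predictions at all other outcomes. Write $q=p(a)$, $q'=p(b)$ and $T=c+\ell+1$. We use only profiles in $\mathcal V_{\{a,b\}}$ with $w_a,w_b\ge T$, at which the mechanism must select $a$ or $b$. Average over $Z_{\{a,b\}}$, and define
\[ Y(s,q,q')=\M_z\,x_a(v+z,p),\qquad h(q,q')=\int_{-T}^TY(s,q,q')\,ds-T, \]
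where $v$ is any such profile with $w_a(v)-w_b(v)=s$. By~\eqref{eq:inv}, the choice of $v$ does not matter.

Fix $i\in I_a$ and such a profile $v$ with difference $-T$. We realize each $s\in[-T,T]$ by raising $v_i(a)$ by $s+T$. Fix $z$, $q_{-i}$ and $q'$. The loss bound forces $b$ at $s=-T$ and $a$ at $s=T$. Let $A(q_i)$ be the supremum of $i$'s expected transfer over her reports that lead to $a$. It is finite by truthfulness. As a supremum of $B$-Lipschitz linear functions, it is convex and $B$-Lipschitz. Her best utility from reports that lead elsewhere does not depend on $s$ or $q_i$. So $a$ is selected when $s$ is above a threshold $\tau(z,q,q')$ and is not selected below it, where $-\tau$ equals $A(q_i)$ plus a term independent of $q_i$. The loss bound gives
\[ |\tau(z,q,q')+g_a(q)-g_b(q')|\le\ell. \]
Riemann sums of these step functions of $s$ converge uniformly in $z$. Hence $\M$ commutes with the integral, and $h=\M_z(-\tau)$.

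The definition of $h$ does not involve $i$. It follows that $h$ is cw-convex and $B$-Lipschitz in $q$, and that
\[ e(q,q')=h(q,q')-g_a(q)+g_b(q')\quad\text{satisfies}\quad|e|\le\ell. \]
Exchanging $a$ and $b$ replaces $Y(s)$ by $1-Y(-s)$ and $h$ by $-h$. So $-h$ is cw-convex and $B$-Lipschitz in $q'$, which gives $\osc e(q,\cdot)\ge\gamma_B(g_b)$ for every $q$. Thus $\bar e(q)=\sup_{q'}e(q,q')$ takes values in $[\gamma_B(g_b)-\ell,\ \ell]$. Finally,
\[ g_a+\bar e=\sup_{q'}\big(h(\cdot,q')+g_b(q')\big) \]
is cw-convex and $B$-Lipschitz. Therefore $\gamma_B(g_a)\le\osc\bar e\le2\ell-\gamma_B(g_b)$.
\end{proof}

\subsection{Randomized Mechanisms}

Fix a truthful mechanism with stakes at most $B<\infty$ and loss $\ell<\infty$. Let $U_i(v,p)$ be bidder $i$'s expected utility under true reports. It is convex in her type, being a supremum of affine functions. If $(v',p')$ differs from $(v,p)$ only in her type, her option of reporting $(v_i,p_i)$ gives
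\begin{equation}
\label{eq:ic}
U_i(v',p')\ge U_i(v,p)+\sum_ox_o(v,p)\Big(v_i'(o)-v_i(o)-B\|p_i'(o)-p_i(o)\|\Big).
\end{equation}

For $w\in\R^\Out$, choose $v$ such that $w(v)-w$ is a constant vector. Averaging over $Z_\Out$, put
\[ X(w,p)=\M_z\,x(v+z,p)\in\Delta(\Out). \]
This is well defined by~\eqref{eq:inv}. Adding $z$ leaves welfare differences unchanged. So, with $W_o=w_o+g_o(p(o))$,
\begin{equation}
\label{eq:loss}
\max_oW_o-\sum_oX_o(w,p)W_o\le\ell.
\end{equation}

A \emph{slice at $a$} is a choice of $w_o$ and $p(o)$ for all $o\ne a$. On a slice we write $X_a(s,q)$, where $s=w_a$ and $q=p(a)$, and we put
\[ \xi(s)=\sup_qX_a(s,q),\qquad\sigma(q)=\max_{o\ne a}W_o-g_a(q). \]
Thus $\sigma(q)$ is the efficient threshold for selecting $a$. By~\eqref{eq:loss},
\begin{equation}
\label{eq:tail}
\big|X_a(s,q)-\mathbf 1[s>\sigma(q)]\big|\le\frac{\ell}{|s-\sigma(q)|}\qquad(s\ne\sigma(q)).
\end{equation}
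On a slice with $|\sigma|\le c$, this gives $\xi(-c-y)\le\ell/y$ for $y>0$, and
\begin{equation}
\label{eq:window}
\Big|\int_{-c-1}^{c+1}X_a(s,q)\,ds-\big(c+1-\sigma(q)\big)\Big|\le\delta(\ell):=2\int_0^{2c+1}\min\{1,\ell/y\}\,dy.
\end{equation}
Note that $\delta(\ell)\to0$ as $\ell\to0$.

\begin{lemma}
\label{lem:potential}
The averaged rule has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $X_a$ is nondecreasing in $w_a$. For each $i\in I_a$, its integral in $w_a$ over any bounded interval is $2B$-Lipschitz in $(p_i(o))_{o\in\Out}$.
\item On each slice at $a$, there is a function $F:\R\times P_a\to\R$ that is jointly convex in $(s,q_i)$ for every $i\in I_a$, such that $F(s,\cdot)$ is $B\xi(s)$-Lipschitz and
\[ F(s',q)-F(s,q)=\int_s^{s'}X_a(y,q)\,dy. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\in I_a$, the totals $w_{-a}$, a number $r$, and reference predictions $p_i^0$. Choose $v^r$ with $w(v^r)=(r,w_{-a})$ up to a constant vector. For $s\ge r$, obtain $v^s$ from $v^r$ by raising $v_i(a)$ by $s-r$. Define
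\[ u(s,p)=\M_z\big[U_i(v^s+z,p)-U_i(v^r+z,(p_i^0,p_{-i}))\big]. \]
The bracket is bounded in $z$ by~\eqref{eq:ic}. The function $u$ is convex in $(s,p_i)$. If $p'$ differs from $p$ only in $i$'s predictions, then averaging~\eqref{eq:ic} gives
\begin{equation}
\label{eq:avgic}
u(s',p')\ge u(s,p)+X_a(s,p)(s'-s)-B\sum_oX_o(s,p)\|p_i'(o)-p_i(o)\|.
\end{equation}
Taking $p'=p$ shows that $X_a$ is a subgradient of $u$ in $s$. So it is nondecreasing, and
\[ F_r(s,p):=\int_r^sX_a(y,p)\,dy=u(s,p)-u(r,p). \]
Taking $s'=s$ shows that $u$ is $B$-Lipschitz in $p_i$. This proves (i).

Now restrict to a slice. By~\eqref{eq:avgic}, $u(s,\cdot)$ is $B\xi(s)$-Lipschitz in $q_i$. The function $F_r$ does not depend on $i$, so $F_r(s,\cdot)$ is $B(\xi(s)+\xi(r))$-Lipschitz on all of $P_a$. Moreover, for each $i$ and $q_{-i}$, it is within $B\xi(r)$ of a convex function of $(s,q_i)$ on $s\ge r$. By~\eqref{eq:tail}, $\xi(r)\to0$ as $r\to-\infty$. Fix $q^0$ and set
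\[ F(s,q)=\lim_{r\to-\infty}\big(F_r(s,q)-F_r(0,q^0)\big). \]
The limit exists, because the terms for $r'<r$ differ by $F_{r'}(r,q)-F_{r'}(r,q^0)$, whose absolute value is at most $mB(\xi(r)+\xi(r'))$. The properties in (ii) follow by passing to the limit.
\end{proof}

Part (i) says that the mechanism cannot respond to a very small change in predictions. This accounts for the loss caused by jumps.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
We show that $\ell\ge Q(J(g))$ for every finite $B$. Let $\pi$ attain the maximum in $Q(J(g))$, and let $\eps=1/n$ for a large integer $n$. For each $o$, choose $q_o^-,q_o^+$ at distance at most $\eps^2$ with
\[ j_o:=g_o(q_o^+)-g_o(q_o^-)\ge J(g_o)-\eps. \]
In the single-slot auction, take $\pi$ uniform and use the same two points for every $o$. Let $p^0(o)=q_o^-$ for all $o$, and obtain $p^b$ from $p^0$ by replacing $q_b^-$ with $q_b^+$. Put $w_o^*=-g_o(q_o^-)-\pi_oj_o$. Let $\bar X(p)$ be the average of $X(w,p)$ over the grid $w^*+\{\eps/n,2\eps/n,\dots,\eps\}^\Out$. Averaging~\eqref{eq:loss} at $p^b$ gives
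\[ \ell\ge(1-\pi_b)j_b+\sum_o\pi_oj_o\bar X_o(p^b)-j_b\bar X_b(p^b)-\eps. \]

By monotonicity, the grid average of $X_a$ in the coordinate $w_a$ is within $1/n$ of its average over $[w_a^*,w_a^*+\eps]$. So Lemma~\ref{lem:potential}(i) gives
\[ |\bar X_a(p^b)-\bar X_a(p^0)|\le(2B+2)\eps\qquad\text{whenever }I_b\subseteq I_a. \]
In the general framework this covers every $a$. In the single-slot auction it covers $a=b$, and there $\sum_o\pi_oj_o\bar X_o$ does not depend on $\bar X$. In both settings we may therefore replace $p^b$ by $p^0$ in the bound on $\ell$, at a cost of $O(\eps)$. Multiply by $\pi_b$ and sum over $b$. The terms containing $\bar X$ cancel, leaving $\ell\ge\sum_b\pi_b(1-\pi_b)j_b-O(\eps)$. Let $n\to\infty$.
\end{proof}

For part (c), we need a distribution of predictions on which every approximate repair of convexity is large. Independent draws from these distributions will make the losses at different outcomes add up.

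\begin{lemma}
\label{lem:dual}
Let $f:P_o\to\R$ be bounded, and let $\kappa'<\kappa(f)$ and $\bar r\ge0$ be real numbers. There are $\delta>0$ and a finitely supported distribution $\nu$ on $P_o$ with the following property. If $R:P_o\to[0,\bar r]$ is cw-convex and $f+R$ is uniformly within $\delta$ of a cw-convex function, then $\E_\nu R\ge\kappa'$.
\end{lemma}

\begin{proof}
Let $\mathcal R_\delta$ be the set of these functions $R$. It is the projection of the set of pairs $(R,e)\in[0,\bar r]^{P_o}\times[-\delta,\delta]^{P_o}$ for which $R$ and $f+R+e$ are cw-convex. So it is convex, and compact in the product topology.

Suppose that, for every $\delta>0$ and every finite nonempty $E\subseteq P_o$, some $R\in\mathcal R_\delta$ is at most $\kappa'$ on $E$. By compactness, some $R\in\bigcap_\delta\mathcal R_\delta$ is at most $\kappa'$ everywhere. Then $R$ and $f+R$ are cw-convex, contradicting $\kappa'<\kappa(f)$.

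Hence, for some $\delta$ and $E$, the restriction of $\mathcal R_\delta$ to $E$ is disjoint from $(-\infty,\kappa']^E$. If it is empty, any $\nu$ works. Otherwise a separating linear functional has nonnegative coefficients, and normalizing them gives $\nu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c)]
Suppose that a sequence of truthful mechanisms has $B\to\infty$ and $\ell\ln B\to\lambda<\infty$. Fix an outcome $b$, a ratio $\rho>1$, and real numbers $\kappa_a'<\kappa(g_a)$ for $a\ne b$. Let $n=\lceil\log_\rho(mB)\rceil$. Along the sequence, $\ell+(\rho-1)n\ell$ is bounded by some $\bar r$. Lemma~\ref{lem:dual}, applied to $g_a$, $\kappa_a'$ and $\bar r$, gives $\delta_a$ and $\nu_a$. Go far enough along the sequence that $\delta(\ell)\le\min_a\delta_a$.

Fix $p(b)$ and set $w_b=0$. For each $a\ne b$, draw $p(a)$ from $\nu_a$ and $y_a$ uniformly from $\{1,\rho,\dots,\rho^{n-1}\}$, all independently. Set $w_a=-c-y_a$. Then $W_b-W_a\ge y_a$, so~\eqref{eq:loss} gives
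\begin{equation}
\label{eq:sum}
\sum_{a\ne b}\E[y_aX_a]\le\ell.
\end{equation}

Fix $a\ne b$ and condition on the draws for the other outcomes. This defines a slice with $\sigma(q)=g_b(p(b))-g_a(q)\in[-c,c]$. Take $F$ from Lemma~\ref{lem:potential}, and put
\[ R(q)=F(-c-1,q)-\inf_{q'}F(-c-\rho^n,q'). \]
This function is cw-convex and nonnegative. The oscillation of $F(-c-\rho^n,\cdot)$ is at most $mB\ell/\rho^n\le\ell$. By monotonicity of $X_a$,
\begin{equation}
\label{eq:rent}
R(q)\le\ell+\int_1^{\rho^n}X_a(-c-y,q)\,dy\le\ell+(\rho-1)\sum_{j=0}^{n-1}\rho^jX_a(-c-\rho^j,q).
\end{equation}
Each summand is at most $\ell$, so $R\le\bar r$. By~\eqref{eq:window}, $g_a+R$ is within $\delta(\ell)$ of the cw-convex function $F(c+1,\cdot)$ plus a constant. Lemma~\ref{lem:dual} now gives $\E_{\nu_a}R\ge\kappa_a'$.

Taking expectations in~\eqref{eq:rent} and removing the conditioning, we get $\kappa_a'\le\ell+(\rho-1)n\,\E[y_aX_a]$. Sum over $a$ and use~\eqref{eq:sum}:
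\[ \sum_{a\ne b}\kappa_a'\le k\ell+(\rho-1)n\ell\ \longrightarrow\ \frac{\rho-1}{\ln\rho}\,\lambda. \]
Let $\rho\downarrow1$ and $\kappa_a'\uparrow\kappa(g_a)$, and maximize over $b$. This gives $\Sigma(\kappa(g))\le\lambda$ and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{General Consumer Welfare Functions}
\label{sec:general}

A continuous function can have infinite convexity defect, and then the loss decreases more slowly than $1/\ln B$. We characterize the rate without any regularity assumption, and then turn to applications. Constants in this section may depend on $g$ and on the numbers of bidders, outcomes and states.

\subsection{Characterization of the Rate}

The designer can trade the error of approximating $g$ against the defect of the approximation. This trade-off is measured by a $K$-functional, in the sense of interpolation theory. Define
\[ K_g(t)=\sum_o\inf_h\big\{\osc(g_o-h)+t\,\kappa(h)\big\},\qquad\Psi_g(B)=K_g(1/\ln B)+\mu_g(1/B), \]
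where $h$ ranges over bounded functions on $P_o$.

\begin{theorem}
\label{thm:rate}
Let $g$ be bounded, with some $g_o$ not cw-convex. In both settings there is a constant $C$ such that, for all large $B$,
\[ \Psi_g(B^2)/C\le L_B(g)\le C\,\Psi_g(\sqrt B). \]
If $\mu_g(\eta)=O(1/\ln(1/\eta))$, then $L_B(g)=\Theta(K_g(1/\ln B))$.
\end{theorem}

In particular, a loss of $O(1/\ln B)$ forces $\mu_g(\eta)=O(1/\ln(1/\eta))$. So the regularity condition in Theorem~\ref{thm:main}(c) is necessary, up to replacing $o$ by $O$, for the limit there to be finite.

\begin{proof}
Let $t=1/\ln B\le1$. Taking $h=0$ gives $K_g(t)\le kc$. Since $\gamma_\infty(g_o)\le\osc(g_o-h)+\kappa(h)$ for every $h$, we also have $K_g(t)\ge t\max_o\gamma_\infty(g_o)>0$. Together with $K_g(t)\le K_g(2t)\le2K_g(t)$, this shows that the last statement follows from the two inequalities.

For the upper bound, choose $h_o$ and $R_o$ such that $R_o$ and $h_o+R_o$ are cw-convex and
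\[ \sum_o\big(\osc(g_o-h_o)+t\osc R_o\big)\le2K_g(t). \]
All these functions have oscillation $O(\ln B)$. Apply Theorem~\ref{thm:mech} to $h_o^\eta$ and $R_o^\eta$ with $\eta=1/(m\sqrt B)$. By Lemma~\ref{lem:shrink}, $\Lambda=O(\sqrt B\ln B)$, so $\ln(1+B/\Lambda)\ge\frac13\ln B$ for large $B$. The loss is at most $6K_g(t)+2k\mu_g(1/\sqrt B)$.

For the lower bound, Theorem~\ref{thm:main} gives $L_B(g)=\Omega(t)$ and $L_B(g)\le c$. Take a mechanism with loss $\ell\le2L_B(g)$. Fix $a$ and a slice with $w_o=0$ for all $o\ne a$, so that $|\sigma|\le c$. With $F$ from Lemma~\ref{lem:potential}, put
\[ H_u(q)=\min_s\big(F(s,q)-us\big),\qquad u\in\{1/3,\,2/3\}. \]
By~\eqref{eq:tail}, the minimum is attained at a point $s_u$ within $3\ell$ of $\sigma(q)$. Minimizing a jointly convex function over one variable preserves convexity, so $H_u$ is cw-convex. It is also $B$-Lipschitz. Let $h=3(H_{2/3}-H_{1/3})$. Evaluating each objective at the other's minimizer gives $-s_{2/3}\le h(q)\le-s_{1/3}$. Hence
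\[ \osc(g_a-h)\le6\ell,\qquad\kappa(h)\le3\osc H_{1/3},\qquad h\text{ is $6B$-Lipschitz}. \]
Since $F$ is $1$-Lipschitz in $s$ and $|s_u|\le7c$, we have $H_{1/3}=F(-c-1,\cdot)+O(1)$. Also,
\[ \osc F(-c-1,\cdot)\le\osc F(-c-mB,\cdot)+\int_1^{mB}\frac\ell y\,dy\le\ell\big(1+\ln(mB)\big). \]
These bounds hold for every $a$. Thus $K_g(t)=O(\ell+t)=O(\ell)$ and $\mu_g(B^{-2})\le6\ell+6/B=O(\ell)$.
\end{proof}

\subsection{Applications}

\noindent{\bf Diminishing Returns to Quality.}
Consider the single-slot auction with a continuous concave $g$. Let $\chi(p)=(1-p)g(0)+pg(1)$ be its chord, and let $\Gamma=\max(g-\chi)$. The choice $R=\chi-g$ shows that $\kappa(g)\le\Gamma$. For any convex $h$, the function $g-h$ exceeds its own chord by at least $\Gamma$ somewhere, so $\gamma_\infty(g)\ge\Gamma$. Thus $\gamma_\infty(g)=\kappa(g)=\Gamma$. Theorem~\ref{thm:main} gives $D_\infty(g)=\Gamma$ and, if $g$ is H\"older continuous,
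\[ L_B(g)=\frac{(m-1)\Gamma+o(1)}{\ln B}. \]
For $g(p)=\sqrt p$ we have $\Gamma=1/4$, which is the example in the introduction.

\medskip
\noindent{\bf Quality Thresholds.}
Consider the single-slot auction with values in $[0,V]$ and thresholds $0\le\alpha<\beta<1$. Suppose that some bidder has quality at least $\beta$, and let $v^*$ be the highest value among such bidders. Theorem~2 of~\cite{cmmw} shows that no deterministic truthful auction always selects a winner with quality above $\alpha$ and value at least a fixed positive fraction of $v^*$. A lottery removes this obstacle without ever violating the quality requirement.

\begin{proposition}
For every $\eps\in(0,1)$ there is a truthful auction with bounded stakes such that, on every profile as above, the winner has quality above $\alpha$ with probability one and value at least $v^*$ with probability at least $1-\eps$.
\end{proposition}

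\begin{proof}
Let $\Lambda=(V+1)/(\beta-\alpha)$ and $N=m/\eps$. Put $h(p)=-\Lambda(\beta-p)_+$ and $R(p)=\Lambda(p-\beta)_+$. Then $R$ is convex and $h+R$ is affine. As in the proof of Theorem~\ref{thm:mech}, Lemma~\ref{lem:vcg} applies to
\[ G(u,p)=u\,h(p)+\min\{1,Nu\}R(p), \]
with stakes $N\Lambda$. Call a bidder a \emph{leader} if she maximizes $v_i+h(p_i)$. The maximum is at least $v^*\ge0$, so every leader has $v_i\ge v^*$ and $p_i>\alpha$. Suppose that $i$ is not a leader and $x_i>0$. Moving a little mass from $i$ to a leader increases $\Phi$ unless $R(p_i)>0$ and $x_i\le1/N$. So every such bidder has quality above $\beta$, and together they win with probability at most $\eps$.
\end{proof}

\noindent{\bf Bounded Values.}
The lower bound in Theorem~\ref{thm:main}(c) uses large values. When values are bounded, the same ideas give the order of the loss as a function of both the value range and the stakes.

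\begin{proposition}
Suppose that each $g_o$ is twice continuously differentiable on a neighborhood of $P_o$, and that some $g_o$ is not cw-convex. Restrict all values to $[0,V]$, where $V\ge4(c+1)$. For large $B$, uniformly in $V$, the optimal loss with stakes at most $B$ is
\[ \Theta\Big(\frac1{\ln B+B/V}\Big). \]
\end{proposition}

\begin{proof}
Take $R_o(q)=C\sum_i\|q_i\|_2^2$ with $C$ large, so that $R_o$ and $g_o+R_o$ are cw-convex and $\Lambda$-Lipschitz for some constant $\Lambda$. Theorem~\ref{thm:mech} gives loss $O(1/\ln B)$. Alternatively, apply Lemma~\ref{lem:vcg} to $G_o(u,\cdot)=ug_o+\min\{1,Nu\}R_o$ with $N=B/\Lambda$. As in the previous proof, each suboptimal outcome has probability at most $1/N$. The loss is then at most $k(mV+c)/N=O(V/B)$. The better of these two mechanisms gives the upper bound.

For the lower bound, choose $a$, $i\in I_a$, and a segment in $P_a$ along which only $q_i$ varies, such that $g_a$ at the midpoint exceeds its average at the endpoints by some $\delta_0>0$. Fix all other predictions. Give one bidder value $V/2$ for an outcome $b\ne a$, let $v_i(a)=V/2+s$, and set all other values to zero. Write $U(s,q)$ for $i$'s utility. By~\eqref{eq:ic}, its increments in $s$ are integrals of $x_a$. The estimates~\eqref{eq:tail} and~\eqref{eq:window} use only the loss bound, so they hold for $x_a$ on $|s|\le V/2$, with $\sigma(q)=g_b(p(b))-g_a(q)$.

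By~\eqref{eq:window}, $U(-c-1,\cdot)+g_a$ is within $\delta(\ell)$ of a convex function on the segment. So $U(-c-1,\cdot)$ has oscillation at least $\delta_0-2\delta(\ell)$ there. Now let $y=\min\{B,V/4\}$. By~\eqref{eq:ic} and~\eqref{eq:tail}, $U(-c-y,\cdot)$ has oscillation at most $B\ell/y$ on the segment, and
\[ 0\le U(-c-1,q)-U(-c-y,q)\le\ell\ln y. \]
Hence $\delta_0\le2\delta(\ell)+\ell(1+4B/V+\ln B)$. Either $\delta(\ell)\ge\delta_0/4$, so that $\ell$ is at least a positive constant, or $\ell\ge\delta_0/(2(1+4B/V+\ln B))$.
\end{proof}

\section{Conclusion}

Component-wise convexity decides whether welfare can be maximized exactly, and the distance to it gives the exact loss of deterministic mechanisms. With lotteries, continuity is necessary and sufficient for the loss to vanish as the stakes grow. For H\"older continuous objectives with finite defects, the loss falls as $1/\ln B$, and a logarithmic regularizer attains the optimal constant.

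We have not determined the exact randomized loss at each fixed $B$, nor the optimal loss for discontinuous $g$ when the stakes have no uniform bound. We have also imposed no budget constraint: the repair $R_o$ acts as a rent that even a bidder with zero values may collect. The optimal loss under a cap on this rent remains open.

\end{document}
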